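\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Claim}[Thm]{Claim}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Knotless Graph with no Primitive Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An embedding of a graph in the 3-sphere is \emph{primitive} if the exterior of every connected subgraph is a handlebody. Ozawa and Tsutsumi conjectured that every graph with a knotless embedding has a primitive embedding, in analogy with the theorem of Robertson, Seymour and Thomas on linkless embeddings. We disprove this conjecture. We construct a 4-connected graph on 16 vertices and a cubic graph on 56 vertices which have no primitive embedding, although each can be embedded so that the exterior of every 2-connected subgraph is a handlebody.
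\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Among all links in the 3-sphere, the unlinks are the ones whose groups are free. For graphs the connection between linking and freeness is deeper. Robertson, Seymour and Thomas \cite{RST} proved that a graph which can be embedded with no non-trivial link can be re-embedded so that the complement of every subgraph has free fundamental group. In 2007 Ozawa and Tsutsumi \cite{OT} proposed the corresponding statement for knots: a graph which can be embedded with no knotted cycle should have a \emph{primitive} embedding, one in which the complement of every \emph{connected} subgraph has free fundamental group. We show that this is false. It fails for a 4-connected graph on 16 vertices, for a 3-connected cubic graph, and for almost all knotless graphs.

The embeddings we construct are much better than knotless: all of their 2-connected subgraphs have handlebody exteriors. To prove this we use the method of Thompson's paper on the freeness index \cite{T}. There a graph is placed on a simply embedded surface, so that its faces become 1-handles of the exterior, and further edges are added or removed across disks which run over them once. In the other direction, we show that handlebody exteriors for a few small subgraphs force certain pairs of cycles to link. Our graphs are designed so that these forced links produce a knot.

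The paper is arranged as follows.

Section \ref{tools} contains definitions, two lemmas on handles, and three results quoted from the literature.

Section \ref{projective} is a first application of the method: graphs in the projective plane have primitive embeddings.

Section \ref{background} states the conjecture and describes the closest earlier work.

Section \ref{links} finds the links that are forced in a primitive embedding.

Section \ref{main} gives the 4-connected counterexamples.

Section \ref{cubic} gives the cubic counterexample.

Section \ref{closing} asks what may remain true.

\section{Definitions and tools}\label{tools}

We work in the piecewise linear category. Graphs are finite. They are also simple, except that contracting edges may create loops and multiple edges. The \emph{rank} of a connected graph is its first Betti number.

\medskip
\noindent Notation: A \emph{spatial graph} is a graph embedded in $S^3$, and its subgraphs carry the induced embeddings. For a polyhedron $X\subset S^3$, the \emph{exterior} $E(X)$ is the closure of the complement of a regular neighborhood of $X$. We write $\Gamma-e$ for $\Gamma$ with the interior of the edge $e$ deleted.

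\medskip
The exterior of a spatial graph is unchanged, up to homeomorphism, if we contract a subtree to a point in $S^3$, or delete a vertex of degree one together with its edge.

\begin{Def}
A spatial graph $\Gamma$ is \emph{free} if $\pi_1(E(\Gamma))$ is a free group. It is \emph{knotless} if all of its cycles are unknotted, and \emph{primitive} if all of its connected subgraphs are free. An abstract graph is called knotless, or primitive, if it has an embedding with that property.
\end{Def}

The exterior of a connected spatial graph is irreducible, so such a graph is free exactly when its exterior is a handlebody \cite[Chapter 5]{H}. In particular a cycle is free exactly when it is unknotted.

\begin{Def}
A \emph{panel} for a spatial graph $\Gamma$ is an embedded disk whose boundary is a cycle of $\Gamma$ and whose interior misses $\Gamma$.
\end{Def}

The next two lemmas are the devices of \cite{T}, in the form in which we need them.

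\begin{Lem}\label{panel}
Let $e$ be an edge in the boundary of a panel $D$ for $\Gamma$. Then $\Gamma$ is free if and only if $\Gamma-e$ is free.
\end{Lem}

\begin{proof}
Cutting $E(\Gamma)$ along the disk $D\cap E(\Gamma)$ gives $E(\Gamma\cup D)$. The polyhedron $\Gamma\cup D$ collapses through $e$ to $\Gamma-e$. Hence $E(\Gamma)$ is $E(\Gamma-e)$ with a 1-handle attached, and $\pi_1(E(\Gamma))\cong\pi_1(E(\Gamma-e))*\Z$. This group is free if and only if its first factor is.
\end{proof}

\begin{Lem}\label{faces}
Let $H$ be a connected graph in the interior of a compact surface $F\subset S^3$. Let $F_H$ be the union of a regular neighborhood of $H$ in $F$ with all those complementary regions which are disks. Then $E(H)$ is obtained from $E(F_H)$ by attaching 1-handles. In particular, a connected graph lying in a 2-sphere is free.
\end{Lem}

\begin{proof}
Each disk region gives a properly embedded disk in $E(H)$, and cutting along all of these disks gives $E(F_H)$. If $F$ is a sphere then $F_H=F$, and $E(F_H)$ consists of two balls.
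\end{proof}

We rely on three known results. The first allows loops and multiple edges.

\begin{Thm}[Scharlemann--Thompson \cite{ST}]\label{planarity}
Let $\Gamma$ be a spatial graph which is planar as an abstract graph. If every subgraph of $\Gamma$, including $\Gamma$ itself, is free, then $\Gamma$ lies in a 2-sphere in $S^3$.
\end{Thm}

\begin{Thm}[Sachs \cite{S}]\label{sachs}
Every embedding of $K_{4,4}$, and every embedding of the Petersen graph, contains two disjoint cycles with odd linking number.
\end{Thm}

\begin{Def}
Let $C_1,C_2,C_3,C_4$ be pairwise disjoint cycles in a spatial graph. The sequence $(C_1,C_2,C_3,C_4)$ is a \emph{chain} if the graph contains pairwise disjoint paths $P_1,P_2,P_3$, where $P_i$ runs from $C_i$ to $C_{i+1}$ and has interior disjoint from all four cycles. It is a \emph{necklace} if there are four such pairwise disjoint paths, with $P_4$ running from $C_4$ to $C_1$. A chain or necklace is \emph{doubly linked} if
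\[
\lk(C_1,C_3)\neq0\quad\text{and}\quad\lk(C_2,C_4)\neq0 .
\]
\end{Def}

\begin{Thm}[Taniyama--Yasuhara \cite{TY}]\label{necklace}
A spatial graph containing a doubly linked necklace contains a knotted cycle.
\end{Thm}

More precisely, contracting the four paths turns a necklace into the graph $D_4$, a 4-cycle with doubled edges. It is shown in \cite{TY} that a signed sum of the second Conway coefficients of the sixteen 4-cycles of $D_4$ equals $\pm\lk(C_1,C_3)\lk(C_2,C_4)$. Foisy \cite{F1} independently proved the mod 2 version.

\section{All projective planar graphs have primitive embeddings}\label{projective}

\begin{Prop}\label{mobius}
A graph which embeds in the projective plane is primitive. In particular, $K_{3,3}$ and the Petersen graph are primitive.
\end{Prop}

\begin{proof}
Remove a small open disk from a face, so that the graph lies in the interior of a M\"obius band $M$. Embed $M$ in $S^3$ as an unknotted band with one half twist. Then both the core of $M$ and $\partial M$ are unknotted.

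Let $H$ be a connected subgraph, and let $M_H$ be the surface of Lemma \ref{faces}. It is connected, and none of its complementary regions is a disk. So if a component of $\partial M_H$ bounds a disk in $M$, that disk contains $M_H$ and hence equals $M_H$. Otherwise every component of $\partial M_H$ is essential and two-sided, and is therefore parallel to $\partial M$. In this case $M_H$ is a neighborhood of a curve isotopic in $M$ to the core or to $\partial M$.

Thus $E(M_H)$ is a ball or a solid torus, and $E(H)$ is a handlebody by Lemma \ref{faces}.
\end{proof}

A related fact, due to Barthel \cite{B}, is that a knotless spatial graph on the standard torus is primitive.

\section{Primitive embeddings and knotless embeddings}\label{background}

An embedding is \emph{panelled}, or \emph{flat}, when each cycle bounds a panel. By \cite{RST}, the panelled embeddings are those in which every subgraph is free, and every graph with a linkless embedding has a panelled one. This is the route by which \cite{RST} identifies the seven forbidden minors for linkless embedding. Some graphs, such as $K_7$, have no knotless embedding \cite{CG}, but here no comparable description is available. About three thousand forbidden minors have been found so far \cite{MP}; see \cite{Na} for a survey.

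Ozawa and Tsutsumi \cite{OT} introduced primitive embeddings to play the part of panelled embeddings in this problem. They defined them by requiring that contraction of any spanning tree of any component give a planar bouquet, and they proved that this is equivalent to the definition used here. They also showed that minors of primitive graphs are primitive. A primitive embedding is clearly knotless, and they made the following conjecture.

\begin{Conj}[Ozawa--Tsutsumi]\label{conj}
A graph is knotless if and only if it is primitive.
\end{Conj}

A particular knotless embedding need not be primitive, as Kinoshita's theta-curve shows. To disprove the conjecture one must find a non-free connected subgraph in \emph{every} embedding of some knotless graph.

The closest results concern two intrinsically linked graphs joined by a few disjoint edges. With four joining edges, Foisy \cite{F2} showed that every embedding contains a knot or a non-split 3-component link, and he gave a knotless graph of this kind. With three joining edges, Nikkuni \cite{Ni} showed that every embedding contains a non-split 3-component link or an irreducible handcuff graph whose two cycles form a split link. Neither result excludes a primitive embedding, because primitive embeddings can contain non-split 3-component links. For example, the core of the band $M$ above and two curves parallel to $\partial M$ link pairwise.

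Our first example is of the type Foisy considered, and doubly linked chains are the configurations used by Nikkuni. The new step is to show that primitivity forces the ends of such a chain to have non-zero linking number, and then to assemble two of these forced links into a necklace.

\section{Links forced by primitivity}\label{links}

Throughout this section, $\Gamma$ is a spatial graph satisfying the following weak form of primitivity:
\begin{equation}\tag{$*$}
\text{every connected subgraph of $\Gamma$ of rank at most 3 is free.}
\end{equation}

\begin{Prop}\label{forced}
Suppose that $\Gamma$ is 3-connected. If $(C_1,C_2,C_3,C_4)$ is a doubly linked chain in $\Gamma$, then $\lk(C_1,C_4)\neq0$.
\end{Prop}

This follows from two lemmas.

\begin{Lem}\label{threepaths}
Let $C$ and $C'$ be disjoint cycles of $\Gamma$ which are joined by three disjoint paths. If $\lk(C,C')=0$, then $C\cup C'$ is the unlink.
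\end{Lem}

\begin{Lem}\label{chain}
If $(C_1,C_2,C_3,C_4)$ is a chain in $\Gamma$ and $C_1\cup C_4$ is the unlink, then the chain is not doubly linked.
\end{Lem}

Lemma \ref{threepaths} is essentially due to Ozawa and Tsutsumi \cite{OT}, who described the primitive embeddings of two cycles joined by disjoint paths. Lemma \ref{chain} can be deduced from Theorem \ref{planarity} and Nikkuni's computation with the Conway polynomial \cite[Section 4]{Ni}. We give direct proofs of both.

\begin{proof}[Proof of Lemma \ref{threepaths}]
Let $L=C\cup C'$, and let $P_1,P_2,P_3$ be the paths. We may assume that they meet $L$ only at their ends. Let $\Sigma$ be the double cover of $S^3$ branched over $L$. The preimage of $P_i$ is a knot $k_i\subset\Sigma$.

Fix $i\neq j$. The ends of $P_i$ and $P_j$ divide $L$ into four arcs. Contracting $P_i$ and $P_j$ turns $L\cup P_i\cup P_j$ into a graph with two vertices and four edges joining them. Consider a subgraph of this graph with at least one edge. It has the same exterior as the union of $P_i$, $P_j$ and the corresponding arcs of $L$, so it is free by $(*)$. By Theorem \ref{planarity}, the contracted graph lies in a 2-sphere.

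Let $B_i$ and $B_j$ be regular neighborhoods of $P_i$ and $P_j$. We have just shown that the region between these two balls is a product $S^2\times I$ which meets $L$ in four vertical arcs. The ball $B_i$ meets $L\cup P_i$ in a flat letter H with crossbar $P_i$. So $B_i$ lifts to a solid torus with core $k_i$, and likewise $B_j$ lifts to a solid torus with core $k_j$. Hence $L$ is a union of two rational tangles, and \emph{any two of $k_1,k_2,k_3$ are the cores of a genus one Heegaard splitting of $\Sigma$.}

Consider the splitting $V\cup V'$ with cores $k_2$ and $k_3$. Let $\mu,\ell$ be a meridian and a longitude of $V$, and let $p\ell+q\mu$, with $p\geq0$, be a meridian of $V'$. Up to mirror image, $L$ is the 2-bridge link of type $(p,q)$; see \cite[Chapter 12]{BZ}. If $p=0$ this is the unlink. Suppose then that $p>0$.

Each class $[k_i]$ generates $H_1(\Sigma)\cong\Z/p$. Let $\lambda$ be the $\mathbb{Q}/\Z$-valued linking form of $\Sigma$. In the splitting with cores $k_i$ and $k_j$, a meridian disk for $k_j$ extends across the other solid torus to a 2-chain with boundary $\pm p\,k_i$, and this chain meets $k_j$ once. So $\lambda([k_i],[k_j])=\pm1/p$ whenever $i\ne j$. In particular the homomorphism $\lambda([k_1],\,\cdot\,)$ is injective, and its values on $[k_2]$ and $[k_3]$ agree up to sign. Therefore $[k_3]=\pm[k_2]$.

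On the other hand, $k_3$ is isotopic in $V'$ to a curve $r\ell+s\mu$ with $ps-qr=\pm1$, so $[k_3]=\pm r[k_2]$. Thus $r\equiv\pm1$, and hence $q\equiv\pm1$, modulo $p$. This makes $L$ the $(2,\pm p)$ torus link, whose linking number is $\pm p/2\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chain}]
Let $P_1,P_2,P_3$ be the paths of the chain. Let $X=E(C_1\cup C_4)$, with boundary tori $T_1$ and $T_4$. Put $u=P_1\cap T_1$ and $v=P_3\cap T_4$, and choose a point $z$ in the interior of $P_2$. The two ways around $C_2$ give arcs $\alpha_0,\alpha_1$ from $u$ to $z$. The two ways around $C_3$ give arcs $\beta_0,\beta_1$ from $z$ to $v$. We obtain four arcs $\tau_{ij}=\alpha_i\beta_j$ properly embedded in $X$.

Drilling $\tau_{ij}$ out of $X$ leaves the exterior of a connected subgraph of rank 2, which is a handlebody by $(*)$. The fundamental group of the boundary of this handlebody maps onto that of the handlebody, which in turn maps onto $\pi_1(X)$. The boundary lies in a regular neighborhood of $T_1\cup\tau_{ij}\cup T_4$, so the fundamental group of $T_1\cup\tau_{ij}\cup T_4$ also maps onto $\pi_1(X)$.

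Let $x$ be a meridian of $T_1$ based at $u$, and let $\nu$ be a meridian of $T_4$ based at $v$. The longitudes of the unlink are null-homotopic in $X$. So, for all $i$ and $j$, the elements $x$ and $\tau_{ij}\nu\tau_{ij}^{-1}$ generate $\pi_1(X,u)$. Put
\[
y=\tau_{00}\,\nu\,\tau_{00}^{-1},\qquad g_{ij}=\tau_{ij}\tau_{00}^{-1}.
\]
The group $\pi_1(X,u)$ is free of rank two, so the generating pair $x,y$ is a basis. Each pair $x,\ g_{ij}\,y\,g_{ij}^{-1}$ also generates.

\begin{Claim}\label{words}
If $x$ and $gyg^{-1}$ generate the free group on $x,y$, then $g=x^ay^b$ for some integers $a,b$.
\end{Claim}

To see this, write $g=x^awy^b$, where $w$ is either empty or a reduced word which begins with $y^{\pm1}$ and ends with $x^{\pm1}$. Then $x$ and $wyw^{-1}$ generate. Suppose that $w$ is not empty. There is no cancellation in an alternating product of words $x^k$ and $wy^lw^{-1}$ with non-zero exponents. So such a product is a power of $x$ or has length at least three, and it never equals $y$. This contradiction proves the claim.

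We may therefore write $g_{10}=x^ay^b$ and $g_{01}=x^cy^d$. The loop $g_{10}=\alpha_1\alpha_0^{-1}$ is freely homotopic to $C_2$, and the loop $g_{01}=\alpha_0\beta_1\beta_0^{-1}\alpha_0^{-1}$ is freely homotopic to $C_3$. Hence $b=\pm\lk(C_2,C_4)$ and $c=\pm\lk(C_1,C_3)$. Finally,
\[
g_{11}=g_{10}\,g_{01}=x^ay^bx^cy^d .
\]
Claim \ref{words} applies to $g_{11}$ as well, so $b=0$ or $c=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{forced}]
Each of $C_1$ and $C_4$ has at least three vertices, so by Menger's theorem they are joined by three disjoint paths. If $\lk(C_1,C_4)=0$, then $C_1\cup C_4$ is the unlink by Lemma \ref{threepaths}. This contradicts Lemma \ref{chain}.
\end{proof}

\section{Not all knotless graphs have primitive embeddings}\label{main}

\begin{Def}
The \emph{square antiprism} has vertices $a_i,b_i$ for $i\in\Z/4$, and edges
\[
a_ia_{i+1},\qquad b_ib_{i+1},\qquad a_ib_i,\qquad a_ib_{i+1}.
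\]
For $m\geq4$, form $G_m$ from the square antiprism by adding vertices $x_1,\dots,x_m$, each adjacent to all four $a_i$, and vertices $y_1,\dots,y_4$, each adjacent to all four $b_i$.
\end{Def}

The antiprism is the square of the 8-cycle $b_0a_0b_1a_1b_2a_2b_3a_3$, so it is 4-connected. Adding a vertex of degree four preserves 4-connectivity. Hence $G_m$ is a 4-connected graph on $m+12$ vertices. The smallest, $G_4$, has 16 vertices and 48 edges. Here is our main result.

\begin{Thm}\label{maintheorem}
Let $m\geq4$.
\begin{enumerate}
\item $G_m$ has an embedding in which every 2-connected subgraph is free. In particular, $G_m$ is knotless.
\item Every embedding of $G_m$ contains a connected subgraph of rank at most 3 which is not free. In particular, $G_m$ is not primitive.
\end{enumerate}
Thus Conjecture \ref{conj} fails for 4-connected graphs of every order $n\geq16$.
\end{Thm}

\begin{Coro}\label{almostall}
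Among the knotless graphs with vertex set $\{1,\dots,n\}$, the proportion which are primitive tends to zero exponentially in $n$.
\end{Coro}

\begin{proof}[Proof of Theorem \ref{maintheorem}(1)]
Realize the antiprism as the 1-skeleton of the usual convex polyhedron in $\mathbb{R}^3$, with a vertical axis of symmetry and with the square $a_0a_1a_2a_3$ on top. Put the $x_j$ at distinct points of the axis above the polyhedron, and the $y_j$ at distinct points of the axis below it. Make all edges straight.

Each square face is now the base of a family of nested pyramids. By a \emph{triangle} we mean a triangular face of the antiprism or of one of these pyramids. Every triangle is a panel for $G_m$.

Let $H$ be a 2-connected subgraph. If $H$ contains two edges of a triangle, add the third. This keeps $H$ 2-connected, and by Lemma \ref{panel} it does not affect whether $H$ is free. So we may assume that $H$ is \emph{closed}: whenever it contains two edges of a triangle, it contains all three.

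Call a vertex $x_j$ or $y_j$ of $H$ \emph{diagonal} if its neighbors in $H$ are exactly two opposite corners of the corresponding square.

\begin{Claim}\label{diagonals}
All diagonal vertices $x_j$ have the same two neighbors in $H$, and so do all diagonal vertices $y_j$.
\end{Claim}

We assume the claim and finish the proof. Suppose that $x_j$ lies in $H$ and is not diagonal. It has degree at least two, so its neighbors are consecutive corners $a_i,\dots,a_{i+k}$ with $1\leq k\leq3$. Since $H$ is closed, it contains the edges $a_ia_{i+1},\dots,a_{i+k-1}a_{i+k}$. Using triangles and Lemma \ref{panel}, we can delete $x_ja_{i+k},\dots,x_ja_{i+1}$ in turn, and then delete the degree one vertex $x_j$. None of this affects freeness. Do it for every non-diagonal $x_j$.

By the claim, the part of the graph which remains above the top square consists of nested arcs in one vertical plane, all with the same two endpoints. Two consecutive arcs bound a panel in that plane. So we can delete all but one of the arcs, again without affecting freeness. Treat the $y_j$ in the same way.

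What is left is a connected graph containing at most one $x_j$ and at most one $y_j$. It lies in a 2-sphere, namely the boundary of the solid antiprism with at most two pyramids attached. It is free by Lemma \ref{faces}, and therefore $H$ is free.

\medskip
\noindent\emph{Proof of Claim \ref{diagonals}.} We give the argument for the $x_j$; the other case is symmetric. Suppose that one diagonal vertex has neighbors $a_0,a_2$ and another has neighbors $a_1,a_3$.

First, $H$ contains no edge $a_ia_{i+1}$, since closedness would then give these diagonal vertices a third neighbor. By closedness again, no vertex of $H$ is adjacent to two consecutive $a_i$. So every $x_j$ in $H$ is diagonal, and each $b_i$ is adjacent in $H$ to at most one corner of the top square.

Next, each $a_i$ is adjacent in $H$ to some corner of the bottom square. Otherwise $a_{i+2}$ would separate $a_i$ from $a_{i+1}$ in $H$. Hence the edges of $H$ between the two squares form a perfect matching of the 8-cycle. They are the four edges $a_ib_{i+s}$, for a fixed $s\in\{0,1\}$.

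Finally, $H$ contains no edge $b_ib_{i+1}$. If it did, it would contain two edges of the triangle $a_ib_ib_{i+1}$, hence all three, and $a_i$ would have two neighbors in the bottom square. It follows that every $y_j$ in $H$ is diagonal.

Now a path in $H$ starting at $a_0$ can reach no corners other than $a_0,a_2,b_s,b_{s+2}$. Since $a_1$ lies in $H$, this contradicts the connectedness of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}(2)]
Suppose that some embedding of $G_m$ satisfies $(*)$. Its cycles are unknotted, so by Theorem \ref{necklace} it contains no doubly linked necklace.

The edges between the $a_i$ and $x_1,\dots,x_4$ form a copy of $K_{4,4}$. By Theorem \ref{sachs}, this copy contains disjoint cycles $A_0,A_1$ with $\lk(A_0,A_1)\neq0$. Each must be a 4-cycle containing two of the $a_i$, so together they determine a partition $\pi$ of $\Z/4$ into two pairs. In the same way the $b_i$ and the $y_j$ give disjoint 4-cycles $B_0,B_1$ with $\lk(B_0,B_1)\neq0$, and a partition $\pi'$.

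\medskip
\noindent\emph{Step 1: we determine the partitions.} Let $s\in\{0,1\}$, and suppose that the translate $\pi+s$ differs from $\pi'$. Then each pair of $\pi+s$ meets each pair of $\pi'$ in exactly one element. So the four disjoint edges $a_ib_{i+s}$ join each of $A_0,A_1$ to each of $B_0,B_1$. This makes $(A_0,B_0,A_1,B_1)$ a doubly linked necklace, which is impossible.

Hence $\pi=\pi'=\pi+1$. The only partition into pairs with $\pi=\pi+1$ is $\{\{0,2\},\{1,3\}\}$. After renaming the cycles, we have
\[
a_0,a_2\in A_0,\qquad a_1,a_3\in A_1,\qquad b_0,b_2\in B_0,\qquad b_1,b_3\in B_1 .
\]

\noindent\emph{Step 2: we find two more links.} The following are doubly linked chains, in which every joining path is a single edge:
\begin{align*}
(A_0,B_0,A_1,B_1),&\quad\text{joined by}\quad a_0b_0,\ \ b_2a_1,\ \ a_3b_3;\\
(A_1,B_1,A_0,B_0),&\quad\text{joined by}\quad a_1b_1,\ \ b_3a_2,\ \ a_0b_0.
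\end{align*}
By Proposition \ref{forced}, $\lk(A_0,B_1)\neq0$ and $\lk(A_1,B_0)\neq0$.

\medskip
\noindent\emph{Step 3: we find a knot.} The four disjoint edges
\[
a_0a_1,\qquad a_3b_3,\qquad b_1b_0,\qquad b_2a_2
\]
make $(A_0,A_1,B_1,B_0)$ a necklace. It is doubly linked by Step 2, and this is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{almostall}]
Let $\mathcal{A}$ be a minor-closed class which omits some graph, and which is closed under disjoint union and under joining two components by an edge. Let $H\in\mathcal{A}$ be connected. By \cite{MSW} together with \cite{NSTW} (see also \cite{M}), all but an exponentially small proportion of the graphs in $\mathcal{A}$ with vertex set $\{1,\dots,n\}$ have a subgraph isomorphic to $H$.

The knotless graphs form such a class, since they omit $K_7$ and the two operations create no new cycles. Take $H=G_4$. A graph containing $G_4$ is not primitive.
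\end{proof}

\section{A cubic counterexample}\label{cubic}

\begin{Thm}\label{cubictheorem}
There is a 3-connected cubic graph $Q$ on 56 vertices such that:
\begin{enumerate}
\item $Q$ has an embedding in which every 2-connected subgraph is free;
\item every embedding of $Q$ contains a connected subgraph of rank at most 3 which is not free.
\end{enumerate}
\end{Thm}

We build $Q$ from the graphs of Section \ref{projective}. Let $\Gamma_1,\Gamma_2$ be cubic spatial graphs with chosen vertices $u_1,u_2$. Remove a small open ball around each $u_i$, and glue the two boundary spheres so that the three points of $\Gamma_1$ match the three points of $\Gamma_2$. The resulting spatial graph is a \emph{vertex sum} of $\Gamma_1$ and $\Gamma_2$.

\begin{Lem}\label{sum}
Suppose that every 2-connected subgraph of $\Gamma_1$ is free, and that $\Gamma_2$ is primitive. Then every 2-connected subgraph of the vertex sum is free.
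\end{Lem}

\begin{proof}[Proof of Lemma \ref{sum}]
Let $H$ be a 2-connected subgraph of the sum. If $H$ misses the gluing sphere, then it is a subgraph of $\Gamma_1$ or of $\Gamma_2$, and it is free. Otherwise $H$ contains two or three of the edges which cross the sphere. It is then the sum of subgraphs $H_i\subset\Gamma_i$ containing $u_i$.

Since $H$ has no bridge, each component of $H_i-u_i$ meets at least two of the crossing edges. So $H_i-u_i$ is connected. As an abstract graph, $H_1$ is therefore obtained from $H$ by shrinking a connected subgraph to a point, and so it is connected and bridgeless. Its degrees are at most three, so it is 2-connected. Hence $H_1$ is free.

Contract a spanning tree of $H_2-u_2$ to a point $z$. This does not change the exterior of $H$. It turns $H_2$ into a graph $J$ consisting of two or three edges from $u_2$ to $z$, together with some loops at $z$. Apart from isolated vertices, every subgraph of $J$ is connected and has the exterior of a connected subgraph of $\Gamma_2$. So every subgraph of $J$ is free, and $J$ lies in a 2-sphere $S$ by Theorem \ref{planarity}. We may assume that the ball removed around $u_2$ meets $S$ in a small disk.

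Each loop of $J$ bounds a disk in $S$ which misses that ball, and an innermost such disk is a panel for the sum of $H_1$ and $J$. By Lemma \ref{panel} we may delete the loops one at a time without affecting freeness. What remains of $J$ is a planar circle or theta-curve, and its sum with $H_1$ is just $H_1$. Hence $H$ is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubictheorem}]
Choose a vertex $w$ of the Petersen graph, and subdivide each of the three edges at $w$ once. Call the resulting 13-vertex graph $W$, and call the three new vertices its \emph{terminals}. To \emph{insert} $W$ at a vertex of a cubic graph, delete that vertex and attach its three edges to the three terminals.

In the 1-skeleton of a cube, let $v_1v_2\cdots v_6$ be the hexagon which avoids one pair of antipodal vertices. Then $v_i$ is antipodal to $v_{i+3}$. Form $Q$ by inserting copies $W_1,W_2,W_4,W_5$ of $W$ at $v_1,v_2,v_4,v_5$. It is cubic and has $4+4\cdot13=56$ vertices.

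\medskip
(1) An insertion consists of two vertex sums. A sum with $K_{3,3}$ replaces a vertex by a copy of $K_{2,3}$. A sum with the Petersen graph, at a vertex of the two-element side of this $K_{2,3}$, then produces $W$. Vertex sums of 3-connected cubic graphs are 3-connected, so $Q$ is 3-connected.

Embed the cube in a 2-sphere, and give each copy of $K_{3,3}$ and of the Petersen graph the embedding of Proposition \ref{mobius}. Lemma \ref{faces} and eight applications of Lemma \ref{sum} give the required embedding of $Q$.

\medskip
(2) Suppose that some embedding of $Q$ satisfies $(*)$. By Theorem \ref{sachs}, each $W_i$ contains disjoint cycles $R_i,S_i$ with $\lk(R_i,S_i)\neq0$. Two disjoint cycles of the Petersen graph are chordless 5-cycles which together contain every vertex. So we may name them so that $S_i$ contains $w$ and two of the terminals. The third terminal lies on neither cycle and is adjacent to a vertex of $R_i$. Call this terminal \emph{special}, and do the same for the edge of the cube attached to it.

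Let $i\in\{1,2\}$ and $j=i+3$. In the cube, the neighbors of $v_i$ and the neighbors of $v_j$ together span a hexagon. Each of its two perfect matchings gives three internally disjoint paths from $v_i$ to $v_j$. A neighbor of $v_i$ has different partners in the two matchings. So we can choose the three paths so that the special edge at $v_i$ and the special edge at $v_j$ lie on different paths.

Route these paths through any other copies of $W$ that they meet. This gives three disjoint paths in $Q$ from the terminals of $W_i$ to the terminals of $W_j$. At each of the two special terminals, extend the path by one edge to reach $R_i$ or $R_j$. The three paths now join $R_i$ to $S_j$, $S_j$ to $S_i$, and $S_i$ to $R_j$. Thus $(R_i,S_j,S_i,R_j)$ is a doubly linked chain, and Proposition \ref{forced} gives
\[
\lk(R_1,R_4)\neq0\quad\text{and}\quad\lk(R_2,R_5)\neq0 .
\]

Each copy $W_k$ is 2-connected, so any two of its terminals are joined to $R_k$ by two disjoint paths in $W_k$. Following the hexagon $v_1v_2\cdots v_6$, we see that $(R_1,R_2,R_4,R_5)$ is a necklace. It is doubly linked, so Theorem \ref{necklace} gives a knotted cycle. This contradicts $(*)$.
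\end{proof}

\section{Closing question}\label{closing}

In the embeddings constructed above, every connected subgraph which fails to be free has a cut vertex. So our examples leave open a weaker form of Conjecture \ref{conj}.

\begin{Que}
Does every knotless graph have an embedding in which all 2-connected subgraphs are free?
\end{Que}

We also do not know whether 16 is the least order of a knotless graph which is not primitive, or whether such a graph can be 5-connected.

\begin{thebibliography}{NSTW}

\bibitem[B]{B} S. Barthel, \emph{There exist no minimally knotted planar spatial graphs on the torus}, arXiv:1411.7734.

\bibitem[BZ]{BZ} G. Burde and H. Zieschang, \emph{Knots}, 2nd ed., de Gruyter, Berlin, 2003.

\bibitem[CG]{CG} J. H. Conway and C. McA. Gordon, \emph{Knots and links in spatial graphs}, J. Graph Theory \textbf{7} (1983), 445--453.

\bibitem[F1]{F1} J. Foisy, \emph{Intrinsically knotted graphs}, J. Graph Theory \textbf{39} (2002), 178--187.

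\bibitem[F2]{F2} J. Foisy, \emph{Graphs with a knot or 3-component link in every spatial embedding}, J. Knot Theory Ramifications \textbf{15} (2006), 1113--1118.

\bibitem[H]{H} J. Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem[M]{M} C. McDiarmid, \emph{Random graphs from a minor-closed class}, Combin. Probab. Comput. \textbf{18} (2009), 583--599.

\bibitem[MP]{MP} T. W. Mattman and A. Pavelescu, \emph{Three thousand obstructions to knotless embedding}, arXiv:2607.01414.

\bibitem[MSW]{MSW} C. McDiarmid, A. Steger and D. J. A. Welsh, \emph{Random graphs from planar and other addable classes}, Topics in Discrete Mathematics, Algorithms Combin. 26, Springer, 2006, 231--246.

\bibitem[Na]{Na} R. Naimi, \emph{A brief survey on intrinsically knotted and linked graphs}, arXiv:2006.07342.

\bibitem[Ni]{Ni} R. Nikkuni, \emph{An intrinsic nontriviality of graphs}, Algebr. Geom. Topol. \textbf{9} (2009), 351--364.

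\bibitem[NSTW]{NSTW} S. Norine, P. Seymour, R. Thomas and P. Wollan, \emph{Proper minor-closed families are small}, J. Combin. Theory Ser. B \textbf{96} (2006), 754--757.

\bibitem[OT]{OT} M. Ozawa and Y. Tsutsumi, \emph{Primitive spatial graphs and graph minors}, Rev. Mat. Complut. \textbf{20} (2007), 391--406.

\bibitem[RST]{RST} N. Robertson, P. Seymour and R. Thomas, \emph{Sachs' linkless embedding conjecture}, J. Combin. Theory Ser. B \textbf{64} (1995), 185--227.

\bibitem[S]{S} H. Sachs, \emph{On spatial representations of finite graphs}, Finite and Infinite Sets, Colloq. Math. Soc. J\'anos Bolyai 37, North-Holland, 1984, 649--662.

\bibitem[ST]{ST} M. Scharlemann and A. Thompson, \emph{Detecting unknotted graphs in 3-space}, J. Differential Geom. \textbf{34} (1991), 539--560.

\bibitem[T]{T} A. Thompson, \emph{The freeness index of a graph}, arXiv:2206.12939.

\bibitem[TY]{TY} K. Taniyama and A. Yasuhara, \emph{Realization of knots and links in a spatial graph diagram}, Topology Appl. \textbf{112} (2001), 87--109.

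\end{thebibliography}

\end{document}
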